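\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{nonu-theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\XX}{\mathscr X}
\newcommand{\PP}{\mathscr P}
\newcommand{\UU}{\mathscr U}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
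\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}

\title[Local-global principles for tori without field patching]
{Local-global principles for tori over semi-global fields, without field patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala and Suresh gave a double coset formula for the Tate-Shafarevich group of a torus over a semi-global field, valid when the torus extends to a normal crossings model. We give a short proof that uses no field patching. The group is transferred to the closed fiber by Hensel's lemma and Grothendieck's existence theorem, and is computed there from one exact sequence of sheaves. Their comparison of the various Tate-Shafarevich groups and their vanishing theorem for monotonic trees follow as well.
\end{abstract}

\maketitle

%==============================================
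\section*{Introduction}
%==============================================

Let $F$ be a semi-global field, that is, the function field of a curve over a complete discretely valued field $K$, and let $R$ be the valuation ring of $K$. For an $F$-torus $T$, the Tate-Shafarevich group $\Sha(F,T)$ classifies the $T$-torsors that have a point over the completion of $F$ at every discrete valuation. Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala and Suresh \cite{CHHKPS} computed this group in terms of finitely many overfields $F_U$, $F_P$, $F_{U,P}$ of $F$ attached to a model (see Section~\ref{setup}). The purpose of this note is to give a simpler proof of their main result (see Theorem~\ref{main}):

\begin{nonu-theorem}
Let $\XX$ be a normal crossings model of $F$. Let $T$ be a torus over $R$, or more generally over $\XX$, with flasque resolution $1\to S\to Q\to T\to 1$. Then, as abelian groups,
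\[
\Sha(F,T)\simeq \left.\prod_U H^1(F_U,S)\middle\backslash \prod_{(U,P)}H^1(F_{U,P},S)\middle/ \prod_P H^1(F_P,S)\right. .
\]
\end{nonu-theorem}

Nothing is assumed about the residue field, the characteristic, or the multiplicities in the closed fiber.

The original proof \cite[Theorems~3.1 and~4.4]{CHHKPS} has two parts. Patching of torsors over fields \cite[Corollary~3.6]{HHK} gives the formula for an auxiliary group $\Sha_\PP(F,T)$. That group is then shown to equal $\Sha(F,T)$. The second part uses the approximation and comparison results of \cite[5.8, 5.9, 8.2]{HHK} and \cite[Theorem~4.2(ii)]{CTPS}, a local factorization lemma, and further patching and factorization theorems over the fields $F_U$ \cite[2.13, 3.9, 3.15]{HHKref}.

We use none of these results. Instead we work with the functor
\[
D(Z)=\coker\bigl(H^1(Z,Q)\to H^1(Z,T)\bigr),
\]
which agrees with $H^1(-,T)$ on fields but behaves better on schemes. Let $X$ be the reduced closed fiber of $\XX$. The divisor sequence shows that $D$ of a regular integral scheme injects into $D$ of its function field. Hensel's lemma and the existence theorem for line bundles show that $D(\XX)=D(X)$. It follows that $\Sha(F,T)$ is the subgroup of $D(X)$ that vanishes on every irreducible component of $X$. The Mayer--Vietoris sequence for these components then gives the formula.

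The argument first produces a formula on the closed fiber (Theorem~\ref{fiberformula}). From it, the second theorem in the introduction of \cite{CHHKPS} follows in a few lines, with no need for contractions of decorated graphs (see Theorem~\ref{tree}):

\begin{nonu-theorem}
If the reduction graph of $\XX$ is a monotonic tree, then $\Sha(F,T)=0$ for every $R$-torus $T$.
\end{nonu-theorem}

Several ingredients have antecedents. Lemma~\ref{regular} is due to Colliot-Th\'el\`ene and Sansuc (\cite{CTS79}, \cite[Theorems~2.2 and~4.1]{CTS87}); we include its short proof. The equality $D(\XX)=D(X)$ is modeled on the theorem of Artin and Grothendieck on the Brauer group of a relative curve (\cite[\S3]{Gr}, \cite[Theorem~1.8]{CTOP}). It implies that a $T$-torsor over $\XX$ that is trivial on $X$ is trivial over $F$. This consequence is in \cite[Proposition~1.8]{CHHKPS2}, where the torsor is also described by gluing data congruent to $1$, but where the conclusion is drawn from the double coset formula. Here the deduction goes the other way. Related statements over henselian rings were proved by Gille, Parimala and Suresh \cite[Theorem~2.4]{GPS}, using proper base change under a condition on the residue characteristic, and by Bruneaux and Scavia \cite[Theorem~1.1]{BS} for smooth curves, using comb smoothing.

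%==============================================
\section{Reminders on models and tori}
%==============================================

In this section we fix notation and state the two classical theorems that we quote. All cohomology is \'etale, and we often write a ring in place of its spectrum.

\subsection{The setup}\label{setup}

Let $t$ be a uniformizer of $R$, and $k$ the residue field. A \emph{normal crossings model} of $F$ is a regular integral scheme $\XX$, flat and projective over $R$ with function field $F$, whose \emph{reduced} closed fiber $X$ has regular components and normal crossings. Fix one, together with a finite nonempty set $\PP$ of closed points of $X$ that includes the crossings. Let $\UU$ be the set of components of $X\setminus\PP$. Each $U\in\UU$ is an affine curve, with coordinate ring $k[U]$ and function field $k(U)$, and the closures $\bar U$ are the components of $X$. A \emph{branch} is a pair $(U,P)$ with $P\in\PP\cap\bar U$. Products indexed by $U$, $P$ or $(U,P)$ run over $\UU$, $\PP$ or the branches.

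The following rings are regular domains, and their spectra map to $\XX$.
\begin{itemize}
\item For $x\in\XX$, the complete local ring $\wh R_x$. Its residue field is denoted by $\kappa(x)$.
\item For $U\in\UU$, the $t$-adic completion $\wh R_U$ of $\bigcap_{x\in U}\OO_{\XX,x}$. One has $\wh R_U/\sqrt{(t)}=k[U]$, and $\wh R_U\subset\wh R_x$ for $x\in U$.
\item For a branch $(U,P)$, the completed localization $\wh R_{U,P}$ of $\wh R_P$ at the prime defining $\bar U$. This discrete valuation ring contains $\wh R_U$ and $\wh R_P$. Its residue field is the fraction field $k_{U,P}$ of $\wh\OO_{\bar U,P}$.
\end{itemize}
Their fraction fields are denoted by $F_x$, $F_U$ and $F_{U,P}$.

For an $F$-torus $T$, let $\Sha(F,T)$ be the subgroup of $H^1(F,T)$ of classes that vanish over the completion $F_v$ for every discrete valuation $v$ of $F$. Define $\Sha_\XX(F,T)$ in the same way using the fields $F_x$ with $x\in\XX$ of codimension one, $\Sha_X(F,T)$ using the fields $F_x$ with $x\in X$, and $\Sha_\PP(F,T)$ using the fields $F_U$ and $F_P$ with $U\in\UU$ and $P\in\PP$.

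\subsection{Flasque resolutions}

Our reference is \cite[\S\S0--1]{CTS87}. As in \cite{CHHKPS}, a torus $G$ over a connected noetherian scheme $Z$ is required to split over a finite \'etale cover. We write $G_*$ for its sheaf of cocharacters.

A torus $Q$ is \emph{quasitrivial} if it is the Weil restriction of $\G_m$ along a finite \'etale map $Z'\to Z$. Then $H^1(Z,Q)=\Pic Z'$, which is zero if $Z$ is local. A torus $S$ is \emph{flasque} if $H^1(\Delta,S_*)=0$ for every subgroup $\Delta$ of the group of a Galois cover that splits $S$. Then $H^1(\kappa(x),S_*)=0$ for all $x\in Z$. Every torus $T$ has a \emph{flasque resolution}, that is, an exact sequence
\begin{equation}\label{res}
1\to S\to Q\to T\to 1
\end{equation}
with $S$ flasque and $Q$ quasitrivial, and such resolutions are stable under base change. The map $Q\to T$ is smooth because $S$ is. So \eqref{res} is exact for the \'etale topology.

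\subsection{Two classical theorems}

Let $A$ be a noetherian ring that is complete with respect to an ideal $I$.

\smallskip\noindent
\textbf{Hensel's lemma.} \emph{For a smooth affine $A$-scheme $V$, the map $V(A)\to V(A/I)$ is surjective. For an $A$-torus $G$, the map $H^1(A,G)\to H^1(A/I,G)$ is bijective} \cite[Theorem~1]{Strano}.

\smallskip\noindent
\textbf{The existence theorem} \cite[5.1.4]{EGA}. \emph{If $Z$ is proper over $A$, the category of line bundles on $Z$ is equivalent to the category of compatible systems of line bundles on the schemes $Z\otimes_AA/I^n$.}

\smallskip
The same equivalence then holds for torsors under a $Z$-torus $G$. Indeed, let $Y\to Z$ be a finite \'etale cover that splits $G$. A $G$-torsor amounts to a tuple of line bundles on $Y$ with a descent datum, which is an isomorphism of tuples of line bundles on $Y\times_ZY$ satisfying the cocycle condition on $Y\times_ZY\times_ZY$. These three schemes are proper over $A$.

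%==============================================
\section{Torsors modulo quasitrivial torsors}
%==============================================

Given a flasque resolution \eqref{res} over some base, and a scheme $Z$ over that base, put
\begin{equation}\label{defD}
D(Z)=\coker\bigl(H^1(Z,Q)\to H^1(Z,T)\bigr)=\ker\bigl(H^2(Z,S)\to H^2(Z,Q)\bigr).
\end{equation}
This group is contravariant in $Z$, and $D(L)=H^1(L,T)$ for a field $L$. In this section we study its behavior under restriction to the generic point and to the closed fiber.

\subsection{Restriction to the generic point}

\begin{lemma}\label{regular}
Let $Z$ be a regular integral noetherian scheme with function field $L$, and let \eqref{res} be a flasque resolution over $Z$.
\begin{enumerate}
\item\label{regD} The map $D(Z)\to H^1(L,T)$ is injective. Its image contains every class that vanishes over the completions $L_x$ at all codimension one points $x$ of $Z$.
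\item\label{regS} The map $H^1(Z,S)\to H^1(L,S)$ is surjective. It is bijective if $Z$ is local.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of the generic point, and $i_x$ that of a codimension one point $x$. For a $Z$-torus $G$, tensoring the divisor sequence $0\to\G_m\to j_*\G_m\to\bigoplus_x i_{x*}\Z\to0$ with $G_*$ gives an exact sequence
\[
0\to G\to j_*G\to\bigoplus_x i_{x*}G_*\to 0 .
\]
Since $G$ splits \'etale locally, $R^1j_*G=0$ by Hilbert's Theorem~90, and so $H^1(Z,j_*G)=H^1(L,G)$. Also $H^1(Z,i_{x*}G_*)$ injects into $H^1(\kappa(x),G_*)$. We obtain an exact sequence, natural in $G$:
\[
\bigoplus_x H^0(\kappa(x),G_*)\to H^1(Z,G)\to H^1(L,G)\xrightarrow{(\partial_x)}\bigoplus_x H^1(\kappa(x),G_*).
\]
Comparison with the same sequence for $\wh\OO_{Z,x}$ shows that $\partial_x$ factors through $H^1(L_x,G)$. For $G=T$ this gives the second assertion of (\ref{regD}).

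Since $S$ is flasque, $H^1(\kappa(x),S_*)=0$. This gives the surjectivity in (\ref{regS}). It also shows that each map $H^0(\kappa(x),Q_*)\to H^0(\kappa(x),T_*)$ is surjective. Hence the kernel of $H^1(Z,T)\to H^1(L,T)$ comes from $H^1(Z,Q)$, which is the first assertion of (\ref{regD}). If $Z$ is local, then $H^1(Z,Q)=0$, so $H^1(Z,T)\to H^1(L,T)$ is injective. This holds for every $Z$-torus $T$, and in particular for $S$.
\end{proof}

Combining the lemma with Hensel's lemma, we obtain:

\begin{cor}\label{complete}
Let $A$ be a regular domain with fraction field $L$, complete with respect to an ideal $I$, and let \eqref{res} be a flasque resolution over $A$.
\begin{enumerate}
\item\label{comD} An element of $D(A)$ vanishes over $L$ if and only if it vanishes over $A/I$.
\item\label{comS} If $A$ is local, then the maps $H^1(L,S)\leftarrow H^1(A,S)\to H^1(A/I,S)$ are bijective.
\end{enumerate}
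\end{cor}

\subsection{Restriction to the closed fiber}

From now on, $T$ is a torus over $\XX$ and \eqref{res} is a flasque resolution over $\XX$. Tori and resolutions over $R$ are included by pullback.

\begin{prop}\label{closed}
The restriction map $D(\XX)\to D(X)$ is an isomorphism.
\end{prop}

\begin{proof}
Embed $\XX$ in a projective space over $R$, and choose two hypersurfaces with no common point on the curve $X$. Their complements $W_1,W_2$ in $\XX$ are affine and cover $X$, and $W_0=W_1\cap W_2$ is affine. Let $A_i$ be the $t$-adic completion of $\OO(W_i)$, and put $V_i=W_i\cap X=\Spec A_i/\sqrt{(t)}$.

Let $G$ be an $\XX$-torus. Apply the existence theorem to $\XX$ and to each $\Spec A_i$, and use Zariski gluing modulo each $t^n$. This shows that a $G$-torsor over $\XX$ amounts to a pair of torsors over $A_1$ and $A_2$ with an isomorphism between them over $A_0$. A $G$-torsor over $X$ has the same description in terms of $V_1,V_2,V_0$. By Hensel's lemma, torsors over $V_1,V_2$ lift to $A_1,A_2$. An isomorphism between them over $V_0$ then lifts to $A_0$, because the scheme of isomorphisms is smooth and affine. Thus $H^1(\XX,G)\to H^1(X,G)$ is surjective.

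Taking $G=T$ shows that $D(\XX)\to D(X)$ is surjective. Taking $G=Q$ reduces its injectivity to the following claim: a $T$-torsor over $\XX$ that has a section over $X$ is induced from a $Q$-torsor. To prove the claim, lift the section from $V_i$ to $A_i$ for $i=1,2$. The torsor is then glued from two trivial torsors by an element $g\in T(A_0)$ that restricts to $1$ on $V_0$. The fiber of $Q\to T$ over $g$ is a smooth affine $A_0$-scheme, and it has the point $1$ over $V_0$. So $g$ lifts to $Q(A_0)$ by Hensel's lemma. Gluing two trivial $Q$-torsors by this lift proves the claim.
\end{proof}

%==============================================
\section{The Tate-Shafarevich group of an $\XX$-torus}
%==============================================

In this section we first identify $\Sha(F,T)$ as a subgroup of $D(\XX)$. We then compute this subgroup on the closed fiber, and rewrite the answer in terms of the fields $F_U$, $F_P$ and $F_{U,P}$.

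\subsection{Comparing the obstruction groups}

By Lemma~\ref{regular}(\ref{regD}), we may regard $D(\XX)$ as a subgroup of $H^1(F,T)$.

\begin{prop}\label{sha}
The groups $\Sha(F,T)$ and $\Sha_\XX(F,T)$ are both equal to
\[
N=\ker\Bigl(D(\XX)\to\prod_U D(\bar U)\Bigr).
\]
\end{prop}

\begin{proof}
By definition, $\Sha(F,T)\subseteq\Sha_\XX(F,T)$. Let $\xi\in\Sha_\XX(F,T)$. Then $\xi\in D(\XX)$ by Lemma~\ref{regular}(\ref{regD}). If $\eta$ is the generic point of $U$, then $\xi$ vanishes over $F_\eta$. Hence it vanishes over $k(U)$ by Corollary~\ref{complete}(\ref{comD}), and over $\bar U$ by Lemma~\ref{regular}(\ref{regD}). So $\xi\in N$.

Conversely, let $\xi\in N$. Then $\xi$ vanishes over $\kappa(x)$ for all $x\in X$. The same holds for a closed point $x$ of the generic fiber. Indeed, $\kappa(x)$ is finite over $K$, so it is the fraction field of a complete discrete valuation ring $R'$ dominating $R$. By properness, $x$ extends to a map $\Spec R'\to\XX$. This map sends the closed point into $X$, and Corollary~\ref{complete}(\ref{comD}) applies. Thus $\xi$ vanishes at every non-generic point of $\XX$.

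Now let $v$ be a discrete valuation of $F$. We recall why its ring $\OO_v$ contains $R$. The group $1+tR$ is $\ell$-divisible for any prime $\ell$ invertible in $R$, so $v$ is zero on it, and therefore $v\ge0$ on $tR$. For $a\in R$ this gives $v(ta^n)\ge0$ for all $n\ge1$, whence $v(a)\ge0$. By properness we now get a map $\Spec\wh\OO_v\to\XX$. It sends the closed point to a non-generic point, since $\OO_v\ne F$. So $\xi$ vanishes over the residue field of $v$, and hence over $F_v$ by Corollary~\ref{complete}(\ref{comD}).
\end{proof}

The next statement is \cite[Theorem~4.4]{CHHKPS}. It is not needed in the rest of this note.

\begin{cor}\label{allsha}
One has $\Sha_\PP(F,T)=\Sha_X(F,T)=\Sha_\XX(F,T)=\Sha(F,T)$.
\end{cor}

\begin{proof}
It suffices to show that $N\subseteq\Sha_\PP(F,T)\subseteq\Sha_X(F,T)\subseteq\Sha_\XX(F,T)$. The first inclusion is Corollary~\ref{complete}(\ref{comD}) for $\wh R_U$ and $\wh R_P$. The second holds because $F_U\subset F_x$ for $x\in U$. For the third, let $x$ be a closed point of the generic fiber, specializing to $y\in X$, and let $f\in B=\OO_{\XX,y}$ be a prime element defining the closure of $x$. Each ring $B/(f^n)$ is finite over $R$, hence complete. So $\wh R_y=\varprojlim B/(f^n)$ embeds in $\varprojlim B_{(f)}/(f^n)=\wh R_x$, and $F_y\subset F_x$.
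\end{proof}

\subsection{A formula on the closed fiber}

For an $\XX$-torus $G$, consider the map
\begin{align*}
d_G:\prod_U H^1(\bar U,G)\times\prod_P H^1(\kappa(P),G)&\longrightarrow\prod_{(U,P)}H^1(\kappa(P),G),\\
\bigl((a_U),(a_P)\bigr)&\longmapsto \bigl(a_U|_P-a_P\bigr).
\end{align*}

\begin{theorem}\label{fiberformula}
There is an isomorphism $\Sha(F,T)\simeq\coker d_S$.
\end{theorem}

\begin{proof}
For a closed subscheme $Y\subseteq X$, let $G_Y$ denote the direct image on $X$ of the \'etale sheaf defined by $G$ on $Y$. Restrictions and their differences give a sequence
\[
1\to G_X\to\prod_U G_{\bar U}\times\prod_P G_P\to\prod_{(U,P)}G_P\to 1 .
\]
We check on stalks that it is exact, and for this we may take $G=\G_m$. Exactness is clear at a point that lies on only one component. At a crossing, let $B$ be the strictly henselian local ring of $\XX$, and let $u,w$ be equations of the two components. They generate the maximal ideal of $B$, and exactness follows by taking units in
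\[
B/(uw)=B/(u)\times_{B/(u,w)}B/(w).
\]

Direct image under a closed immersion preserves cohomology, and each $P$ lies on some $\bar U$. So the long exact sequence gives
\[
\coker d_G\simeq N_G:=\ker\Bigl(H^2(X,G)\to\prod_U H^2(\bar U,G)\Bigr).
\]
Since $H^1(\kappa(P),Q)=0$, we have $N_Q=0$. Hence $N_S$ maps to zero in $H^2(X,Q)$. By \eqref{defD}, this means that $N_S=\ker\bigl(D(X)\to\prod_U D(\bar U)\bigr)$. The latter group is isomorphic to $\Sha(F,T)$ by Propositions~\ref{closed} and~\ref{sha}.
\end{proof}

\subsection{The double coset formula}

It remains to pass from the closed fiber to the fields. The comparison we use is the one that serves in \cite[Proposition~4.6]{CHHKPS} to go in the opposite direction; we reprove it here.

\begin{theorem}\label{main}
Let $\XX$, $\PP$ and $\UU$ be as in Section~\ref{setup}, and let $1\to S\to Q\to T\to 1$ be a flasque resolution of a torus $T$ over $R$ or over $\XX$. Then, as abelian groups,
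\[
\Sha(F,T)\simeq \left.\prod_U H^1(F_U,S)\middle\backslash \prod_{(U,P)}H^1(F_{U,P},S)\middle/ \prod_P H^1(F_P,S)\right. .
\]
\end{theorem}

\begin{proof}
Write $H(-)=H^1(-,S)$. For each branch, consider the maps of $\wh R_P$-algebras
\[
F_{U,P}\leftarrow\wh R_{U,P}\to k_{U,P}\leftarrow\wh\OO_{\bar U,P}\to\kappa(P)\leftarrow\wh R_P\to F_P .
\]
Each goes from a complete regular local ring to its fraction field or its residue field, so each induces an isomorphism on $H$ by Corollary~\ref{complete}(\ref{comS}). Thus the structure maps identify $H$ of each of these algebras with $H(\wh R_P)$. In particular they identify $H(F_P)\to H(F_{U,P})$ with the identity map of $H(\kappa(P))$.

For fixed $U$ we have a commutative diagram, in which the products run over $P\in\PP\cap\bar U$:
\[
\xymatrix{
H(F_U)\ar[d] & H(\wh R_U)\ar@{->>}[l]\ar@{->>}[r]\ar[d] & H(k(U))\ar[d] & H(\bar U)\ar@{->>}[l]\ar[d]\\
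\prod H(F_{U,P}) & \prod H(\wh R_{U,P})\ar[l]_-{\sim}\ar[r]^-{\sim} & \prod H(k_{U,P}) & \prod H(\wh\OO_{\bar U,P}).\ar[l]_-{\sim}
}
\]
The top maps are surjective by Lemma~\ref{regular}(\ref{regS}), where for the middle one we also use that $H(\wh R_U)=H(U)$ by Hensel's lemma. So the four vertical maps have the same image under our identifications.

The double coset group is the quotient of $\prod_{(U,P)}H(F_{U,P})$ by the images of the groups $H(F_U)$ and $H(F_P)$. We have just identified it with the quotient of $\prod_{(U,P)}H(\kappa(P))$ by the images of the groups $H(\bar U)$ and $H(\kappa(P))$. This is $\coker d_S$, and Theorem~\ref{fiberformula} completes the proof.
\end{proof}

\begin{remark}
(a) For fields $L\supseteq F$, the group $H^1(L,S)$ is functorially isomorphic to the group $T(L)/\mathrm R$ of $\mathrm R$-equivalence classes \cite[Theorem~3.1]{CTS87}. So Theorem~\ref{main} can be stated in terms of $\mathrm R$-equivalence, and it holds equally for a flasque resolution of $T$ that is given only over $F$.

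(b) The intermediate result \cite[Theorem~3.1]{CHHKPS} concerns $\Sha_\PP(F,T)$ rather than $\Sha(F,T)$, and is stated there for all $F$-tori, as a direct consequence of \cite[Corollary~3.6]{HHK}. For $\XX$-tori it follows from Theorem~\ref{main} and Corollary~\ref{allsha}. Tori that do not extend to $\XX$ play no role in the main theorem, and we do not treat them.
\end{remark}

%==============================================
\section{Monotonic trees and the vanishing of $\Sha(F,T)$}
%==============================================

We end with the vanishing theorem \cite[Theorem~7.3]{CHHKPS}. The \emph{reduction graph} has vertex set $\UU\cup\PP$, and one edge joining $U$ to $P$ for each branch $(U,P)$. Put $\kappa(U)=\OO(\bar U)$; this field embeds in $\kappa(P)$ for each branch $(U,P)$. The graph is a \emph{monotonic tree} if it is a tree that can be rooted so that $\kappa(U)=\kappa(P)$ whenever $P$ is the parent of $U$. Equivalently, the field of each vertex is contained in the fields of its children.

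\begin{theorem}\label{tree}
If the reduction graph is a monotonic tree, then $\Sha(F,T)=0$ for every $R$-torus $T$.
\end{theorem}

\begin{proof}
Choose the flasque resolution over $R$. By Theorem~\ref{fiberformula}, given elements $b_{U,P}\in H^1(\kappa(P),S)$, we must solve the equations
\[
a_U|_P-a_P=b_{U,P},
\]
one for each edge. Set the unknown at the root equal to $0$ and move outward. At each new vertex, we solve the equation of the edge that joins it to its parent. If the new vertex is a point $P$, this equation determines $a_P$. If it is a component $U$ with parent $P$, then the composition $\Spec\kappa(P)\to\bar U\to\Spec\kappa(U)$ is an isomorphism of $R$-schemes. As $S$ is defined over $R$, the map $H^1(\bar U,S)\to H^1(\kappa(P),S)$ is therefore surjective, and a suitable $a_U$ exists. Since the graph is a tree, every edge is used exactly once.
\end{proof}

\end{document}
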